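\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mcg}{Mod}

\begin{document}

\title{Geodesics with one self-intersection, counted simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rivin's theorem that, on a hyperbolic surface of genus $g$ with $n$ ends, the mapping class group orbit of a closed geodesic with one double point has asymptotically $cL^{6g-6+2n}$ elements of length at most $L$, where $c>0$. The Weierstrass approximation theorem reduces this to Mirzakhani's count of simple multicurves. We prove that as well, by counting pairs of multicurves in two ways. Apart from textbook material, the only input is Masur's ergodicity theorem.
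\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Notation}
Throughout, $S$ is a connected oriented hyperbolic surface of genus $g$ with $n$ ends. Each end is a cusp or a geodesic boundary circle; funnels can be cut off without losing any closed geodesics. We write $\Gamma=\mcg(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms which preserve each end, $\Gamma_x$ for the stabilizer of $x$, $\ell$ for hyperbolic length, and $i$ for geometric intersection number. (If ends may be permuted, each orbit is a finite union of ours, so nothing is lost.) The number $d=6g-6+2n$ is the dimension of Teichm\"uller space, with boundary lengths fixed. If $d=0$, then $S$ is a pair of pants and the counts below are eventually constant, so we assume $d>0$.

A \emph{curve} is a simple closed geodesic not contained in $\partial S$. A \emph{multicurve} is a nonempty sum $\sum b_j\beta_j$ of disjoint curves with positive integer weights.

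\medskip

The main theorem of I.~Rivin's paper \cite[Theorem 1.5]{rivin} says that if $\gamma_0$ is a closed geodesic with exactly one double point, then
\[
\boxed{\#\{\gamma\in\Gamma\gamma_0:\ell(\gamma)\le L\}\sim c\,L^d\qquad(L\to\infty)}
\]
for a constant $c=c(S,\gamma_0)>0$, which is left implicit there. This is our Theorem \ref{main}. We also recover Rivin's counts of all such geodesics (Corollary \ref{all}) and of one-multicurves (Theorem \ref{multi}).

We start, as Rivin does, from the fact that $\ell(\gamma)$ is within a constant of the \emph{larger} of the lengths of the two smoothings of $\gamma$. The difficulty is that M.~Mirzakhani's theorem \cite{mirz} counts multicurves by a weighted \emph{sum} of lengths. Rivin appeals at this point to the limiting distribution of the ratios of the lengths of the components. These lengths do not extend continuously to measured laminations, and the distribution was established in detail later: by Mirzakhani \cite{mirzall} for pants decompositions, by F.~Arana-Herrera \cite{ahcomp} and M.~Liu \cite{liu} using equidistribution of horoballs and horospheres in moduli space, and by V.~Erlandsson and J.~Souto \cite{escomp} using geodesic currents. Rivin's theorem is also a case of the counting theorem for arbitrary closed geodesics \cite{mirzall,esbook}. The shortest proof of that theorem known to us \cite{essimple} takes two results as given. One is Mirzakhani's theorem for simple multicurves. The other describes the limits of orbits of non-simple geodesics in the space of currents, and rests on a theory of immersed train tracks \cite{escount}.

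In Section \ref{double} we observe that none of this additional theory is needed. The counts by all weighted sums determine the count by the maximum, for reasons that have nothing to do with surfaces (Lemma \ref{max}). The argument is J.~Karamata's \cite{karamata}, in two variables, and is in the spirit of the Cram\'er--Wold device.

A reader who grants Mirzakhani's theorem, as Rivin does, can stop there. In Section \ref{simple} we prove it too. The first step is hers: by H.~Masur's theorem \cite{masur}, an orbit of multicurves has a constant density along a subsequence of scales. To identify the density, she integrates over moduli space and uses Weil--Petersson volumes (see also \cite{rivinsimple}). We instead count orbits of pairs of multicurves $(x,y)$ with $i(x,y)\le L$, holding first $x$ and then $y$ fixed. The interchange of limits this requires comes down to $\sum b^{-2}<\infty$.

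This second argument has close relatives. The count of pairs is a count of square-tiled surfaces, studied in \cite{dgzz} and \cite{ahsquare}. Its symmetry, and a form of our Lemma \ref{limit}, are used in \cite{ahsquare}, where Mirzakhani's theorem is an input; we run the argument in the other direction. Identifying a subsequential limit by exchanging the arguments of $i$ is an idea of Erlandsson and Souto \cite{essimple,esbook}, who apply it to an auxiliary filling geodesic. The formula for the density in Theorem \ref{mirzthm} is also theirs \cite[Theorem 8.1]{esbook}. By keeping both members of the pair simple we avoid currents and immersed train tracks, as well as moduli space. Cusps, boundary and surfaces of low genus need no separate treatment.

\section{Geodesics with one double point}
\label{double}

Let $\gamma$ be a closed geodesic with exactly one double point $o$. The point $o$ divides $\gamma$ into two simple loops, so that $\gamma=ab$ in $\pi_1(S,o)$. A regular neighborhood of $\gamma$ is a pair of pants, whose boundary circles are freely homotopic to $a$, $b$ and $ab^{-1}$. These three classes are nontrivial, because $a$ and $b$ are distinct nonconstant geodesic loops at $o$. They are not all peripheral, because $S$ is not a pair of pants.

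Let $\gamma'$ be the sum of the geodesic representatives of $a$ and $b$, and let $\gamma''$ be the geodesic representative of $ab^{-1}$, where a peripheral class counts as zero. Then $p\gamma'+q\gamma''$ is a multicurve for all positive integers $p,q$.

\begin{lemma}
\label{smooth}
The maps $\gamma\mapsto\gamma'$ and $\gamma\mapsto\gamma''$ commute with $\Gamma$. Moreover, there is a constant $K=K(S)$ such that
\[
\bigl|\ell(\gamma)-\max(\ell(\gamma'),\ell(\gamma''))\bigr|\le K.
\]
\end{lemma}

\begin{proof}
Given $h\in\Gamma$, join the metric of $S$ to its pullback under $h$ by a path of hyperbolic metrics. The geodesic in the class of $\gamma$ moves continuously. It always has exactly one transverse double point, since primitive geodesics minimize self-intersection \cite{fhs}. So the free homotopy classes of $a$, $b$ and $ab^{-1}$ do not change along the path, which is the first assertion.

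Write $|e|$ for the translation length of $e\in\pi_1(S,o)$, and put $m=\max(|a|+|b|,|ab^{-1}|)$. The loops $a$ and $b$ have total length $\ell(\gamma)$, so $m\le\ell(\gamma)$. Now lift $a$ and $b$ to $\SL(2,\reals)$. Since $|\tr e|=2\cosh(|e|/2)$, the trace identity gives
\[
\exp(\ell(\gamma)/2)\le|\tr ab|=|\tr a\,\tr b-\tr ab^{-1}|\le 6\exp(m/2).
\]
Thus $m\le\ell(\gamma)\le m+2\log6$. Discarding peripheral classes changes $m$ by at most $2\ell(\partial S)$.
\end{proof}

The next lemma passes from sums to maxima.

\begin{lemma}
\label{max}
Let $A$ and $B$ be nonnegative functions on a countable set $\Omega$. Suppose that for all positive integers $p,q$ there is $c_{p,q}\in(0,\infty)$ with
\[
N_{p,q}(L):=\#\{pA+qB\le L\}\sim c_{p,q}L^d.
\]
Then $M(L):=\#\{\max(A,B)\le L\}\sim cL^d$ for some $c\in(0,\infty)$.
\end{lemma}

\begin{proof}
For a continuous function $f$ on $[0,1]^2$, set
\[
I_L(f)=L^{-d}\sum_{\Omega}e^{-(A+B)/L}f\bigl(e^{-A/L},e^{-B/L}\bigr).
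\]
If $f(y,z)=y^{p-1}z^{q-1}$, then
\[
I_L(f)=L^{-d}\sum_\Omega e^{-(pA+qB)/L}=\int_0^\infty e^{-s}\,\frac{N_{p,q}(sL)}{L^d}\,ds\longrightarrow d!\,c_{p,q}
\]
by dominated convergence, since $N_{p,q}(t)=O((1+t)^d)$. So $I_L(f)$ converges for every polynomial $f$. As $|I_L(f)|\le I_L(1)\sup|f|$, the Weierstrass approximation theorem shows that $I_L(f)$ has a finite limit for every continuous $f$.

Fix $r>1$. Choose a continuous $\varphi\colon[0,1]\to[0,1]$ equal to $0$ on $[0,e^{-r}]$ and to $1$ on $[e^{-1},1]$. Let $f(y,z)=\varphi(\min(y,z))/(yz)$, extended by zero to the axes. Then $M(L)\le L^dI_L(f)\le M(rL)$, and therefore
\[
\limsup\frac{M(L)}{L^d}\le\lim I_L(f)\le r^d\liminf\frac{M(L)}{L^d}.
\]
Letting $r\to1$ shows that $M(L)/L^d$ has a finite limit. The limit is positive because $M\ge N_{1,1}$.
\end{proof}

\begin{theorem}
\label{main}
For every closed geodesic $\gamma_0$ on $S$ with exactly one double point there is $c>0$ such that
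\[
\#\{\gamma\in\Gamma\gamma_0:\ell(\gamma)\le L\}\sim cL^d.
\]
\end{theorem}

\begin{proof}
Take $\Omega=\Gamma\gamma_0$, $A(\gamma)=\ell(\gamma')$ and $B(\gamma)=\ell(\gamma'')$. For positive integers $p,q$, the map $\gamma\mapsto p\gamma'+q\gamma''$ sends $\Omega$ equivariantly onto an orbit of multicurves, so all its fibers have the same cardinality. The fibers are finite, since $\ell(\gamma)$ is bounded on each of them by Lemma \ref{smooth}. The image of $\gamma$ has length $pA(\gamma)+qB(\gamma)$.

By Theorem \ref{mirzthm} below, the number of multicurves of length at most $L$ in an orbit is asymptotic to a positive multiple of $L^d$. So Lemma \ref{max} applies, and $M(L)\sim cL^d$. By Lemma \ref{smooth}, the number we want lies between $M(L-K)$ and $M(L+K)$.
\end{proof}

\begin{corollary}
\label{all}
The number of all closed geodesics on $S$ with exactly one double point and length at most $L$ is asymptotic to a positive multiple of $L^d$.
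\end{corollary}

\begin{proof}
By the classification of surfaces, there are finitely many possibilities for the complement of a regular neighborhood of such a geodesic, and for the way it is attached. Hence there are finitely many orbits, and we add their counts.
\end{proof}

\subsection{One-multicurves}
Following \cite{rivin}, a \emph{one-multicurve} is a disjoint union $\gamma\cup\delta$, where $\gamma$ is a closed geodesic with exactly one double point and $\delta$ is a union of disjoint simple closed geodesics.

\begin{theorem}
\label{multi}
Theorem \ref{main} and Corollary \ref{all} hold for one-multicurves, counted by total length.
\end{theorem}

\begin{proof}
Components of $\delta$ in $\partial S$ are fixed by $\Gamma$ and have bounded length, so they may be discarded. By Lemma \ref{smooth}, the total length is then within $K$ of $\max(\ell(\gamma'+\delta),\ell(\gamma''+\delta))$. Repeat the two proofs with $\gamma'+\delta$ and $\gamma''+\delta$ in place of $\gamma'$ and $\gamma''$.
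\end{proof}

\section{Simple multicurves}
\label{simple}

Nothing in this section depends on the previous one.

\subsection{Measured laminations}
Let $\ML$ be the cone of compactly supported measured geodesic laminations in the interior of $S$, including $0$, and let $Z\subset\ML$ be the set of multicurves. We use the following standard facts; see \cite{ph,bonahon,fm}.

\begin{enumerate}
\item[(a)] The functions $\ell$ and $i$ extend continuously and homogeneously to $\ML$, and $\ell>0$ away from $0$. The group $\Gamma$ acts by homeomorphisms which preserve $i$ and commute with scaling.

\item[(b)] A pants decomposition $\beta_1,\dots,\beta_{d/2}$ gives \emph{Dehn--Thurston coordinates} $(m_j,t_j)\in\reals_{\ge0}\times\reals$, where $m_j=i(\cdot,\beta_j)$ and $(0,t)$ is identified with $(0,-t)$. They define a homeomorphism from $\ML$ onto the product of these $d/2$ cones, which commutes with scaling. Multicurves are the nonzero integer points satisfying certain parity conditions on the $m_j$. The Dehn twist about $\beta_j$ changes $t_j$ by $\pm m_j$ and fixes the other coordinates.

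\item[(c)] If $\lambda\in\ML$ crosses every curve, then every $\eta\ne0$ with $i(\lambda,\eta)=0$ has the same support as $\lambda$.

\item[(d)] There is a finite set of curves whose images determine a mapping class up to finitely many possibilities.
\end{enumerate}

Given a pants decomposition, let $\|\lambda\|$ be the largest absolute value of a coordinate of $\lambda$. By (a), (b) and compactness, $\|\lambda\|$ and $\ell(\lambda)$ agree up to a bounded factor.

For a $\Gamma$-invariant set $X\subset Z$, consider the $\Gamma$-invariant measures
\[
\mu_L^X=L^{-d}\sum_{x\in X}\delta_{x/L}.
\]
Convergence of measures will always be tested on continuous functions of compact support. It then also holds for bounded Borel functions of compact support which are continuous almost everywhere for the limit measure.

By (b) and the convergence of Riemann sums, $\mu_L^Z$ converges to a measure $\mu$, the \emph{Thurston measure}, which is a positive multiple of Lebesgue measure in any Dehn--Thurston coordinates. Two consequences will be used. First, a set $\{F=1\}$ with $F$ continuous and homogeneous is null, since it meets each ray at most once. Second, almost every lamination crosses every curve, since each of the countably many curves is $\beta_1$ in some pants decomposition, and $\{m_1=0\}$ is null.

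\begin{theorem}[Masur {\cite[Theorem 2]{masur}}; see also \cite{esbook}]
\label{ergodic}
Every $\Gamma$-invariant measurable subset of $\ML$ is $\mu$-null or has $\mu$-null complement.
\end{theorem}

\subsection{Pairs of multicurves}
For $\Gamma$-invariant sets $X,Y\subset Z$, put
\[
T_L(X,Y)=\sum_{[x,y]}\frac1{|\Gamma_x\cap\Gamma_y|},
\]
where the sum runs over the $\Gamma$-orbits of pairs $(x,y)\in X\times Y$ with $i(x,y)\le L$, and $1/\infty=0$. This quantity is symmetric in $X$ and $Y$, and countably additive in each. When $Y$ is a single orbit $\Gamma\beta$, we can move $y$ to $\beta$, and so
\begin{equation}
\label{fixed}
T_L(X,\Gamma\beta)=\sum_{[x]}\frac1{|\Gamma_x\cap\Gamma_\beta|},
\end{equation}
where now the sum runs over the $\Gamma_\beta$-orbits of $x\in X$ with $i(x,\beta)\le L$.

Each orbit that contributes to \eqref{fixed} has a small representative:

\begin{lemma}
\label{reduce}
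Let $\beta_1,\dots,\beta_k$ be disjoint curves, and complete them to a pants decomposition. There is $C\ge1$ with the following property. If $\beta=\sum_{j\le k}b_j\beta_j$ has positive integer weights, $x\in Z$, and $\Gamma_x\cap\Gamma_\beta$ is finite, then some $\bar x\in\Gamma_\beta x$ satisfies
\[
\|\bar x\|\le C\,i(x,\beta),\qquad 0\le t_j(\bar x)<m_j(\bar x)\quad(j\le k).
\]
\end{lemma}

\begin{proof}
Every component of $x$ crosses $\beta$, and every component of $\beta$ crosses $x$; otherwise the Dehn twist about that component would fix both. In particular $m_1,\dots,m_k\ge1$. Put $m=m_1+\dots+m_k$, so that $m\le i(x,\beta)$. Draw $x$ in minimal position with the $\beta_j$, using parallel copies for weights. Remove thin annuli around $\beta_1,\dots,\beta_k$, and call the remaining surface $R$. Then $x$ consists of $m$ disjoint essential arcs in $R$ and $m$ disjoint arcs crossing the annuli.

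A system of disjoint, essential, pairwise non-parallel arcs in $R$ has boundedly many members. By the classification of surfaces there are only finitely many such systems, up to orientation-preserving homeomorphisms of $R$ that preserve each boundary circle and each cusp. Fix a model for each. After an isotopy, such a homeomorphism extends by the identity over the annuli, and gives an element of $\Gamma_\beta$. So, after applying an element of $\Gamma_\beta$ and an isotopy, we may assume that each arc of $x\cap R$ runs alongside a model arc, and hence has bounded length.

The arcs in any one annulus are disjoint, so their winding numbers differ by a bounded amount. After a power of the Dehn twist in that annulus, they too can all be drawn with bounded length. Now $\ell(x)=O(m)$, and hence $\|x\|=O(m)$, with constants independent of $x$ and of the $b_j$. Finally, twist about $\beta_1,\dots,\beta_k$ to bring each $t_j$ into $[0,m_j)$. By (b), no other coordinate changes.
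\end{proof}

\begin{corollary}
\label{dominate}
With $\beta$ running over representatives of the $\Gamma$-orbits in $Z$,
\[
\sum_\beta\ \sup_{L\ge1}\ L^{-d}\,T_L(Z,\Gamma\beta)<\infty.
\]
\end{corollary}

\begin{proof}
We count the possible $\bar x$ in Lemma \ref{reduce} with $i(\bar x,\beta)=\sum b_jm_j\le L$. For $j\le k$ there are at most $(L/b_j)^2$ choices of $(m_j,t_j)$. Each of the other $d-2k$ coordinates takes at most $3CL$ values. So by \eqref{fixed},
\[
L^{-d}\,T_L(Z,\Gamma\beta)\le\frac{(3C)^d}{b_1^2\cdots b_k^2}.
\]
This is summable over the weights, and there are finitely many systems $\beta_1,\dots,\beta_k$ up to the action of $\Gamma$.
\end{proof}

\begin{lemma}
\label{limit}
For each multicurve $\beta$ there is $v(\beta)\in(0,\infty)$ with the following property. If $X\subset Z$ is $\Gamma$-invariant, and $\mu_L^X\to\rho\mu$ along some sequence $L\to\infty$ for a constant $\rho$, then along that sequence
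\[
L^{-d}\,T_L(X,\Gamma\beta)\to\rho\,v(\beta).
\]
\end{lemma}

\begin{proof}
We turn \eqref{fixed} into an integral by a partition of unity. Take $C$ from Lemma \ref{reduce}, and a continuous $\chi\colon\ML\to[0,1]$ of compact support with $\chi=1$ on $\{\|\lambda\|\le C\}$. Put
\[
\sigma(\lambda)=\sum_{h\in\Gamma_\beta}\chi(h\lambda)\in[0,\infty],\qquad
w(\lambda)=\frac{\chi(\lambda)}{\max(1,\sigma(\lambda))}\,\mathbf 1_{\{i(\lambda,\beta)\le1\}}.
\]
Consider an orbit $\Gamma_\beta x$ with $i(x,\beta)\le L$, and let $s=|\Gamma_x\cap\Gamma_\beta|$. We claim that the sum of $w(y/L)$ over $y\in\Gamma_\beta x$ is $1/s$. If $s=\infty$, then each $y$ has $\chi(y/L)=0$ or $\sigma(y/L)=\infty$, so the sum is zero. If $s<\infty$, let $u=\sum_y\chi(y/L)$. This is finite by (b), and at least $1$ by Lemma \ref{reduce}. Since $\sigma(y/L)=su$ for every $y$, the sum is $u/(su)=1/s$, as claimed. Hence
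\[
L^{-d}\,T_L(X,\Gamma\beta)=\int w\,d\mu_L^X.
\]

It is now enough to show that almost every $\lambda$ has a neighborhood on which all but finitely many terms of $\sigma$ vanish. For then $w$, which is bounded and has compact support, is continuous almost everywhere and positive at almost every point near $0$, and we can take $v(\beta)=\int w\,d\mu$.

Let $\lambda$ cross every curve. By (c), $i(\lambda,\eta)+i(\beta,\eta)>0$ for all $\eta\ne0$. Since $\{\ell=1\}$ is compact, there are $\varepsilon>0$ and a neighborhood $U$ of $\lambda$ such that
\[
\varepsilon\,\ell(\eta)\le i(\xi,\eta)+i(\beta,\eta)\qquad(\xi\in U,\ \eta\in\ML).
\]
Suppose that $h\in\Gamma_\beta$, and that $\chi(h\xi)\ne0$ for some $\xi\in U$. For any curve $\alpha$, taking $\eta=h^{-1}\alpha$ gives
\[
\varepsilon\,\ell(h^{-1}\alpha)\le i(h\xi,\alpha)+i(\beta,\alpha).
\]
The right side is bounded independently of $h$ and $\xi$, because $h\xi$ lies in the support of $\chi$. So there are finitely many possibilities for $h^{-1}\alpha$, and by (d) finitely many for $h$.
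\end{proof}

\subsection{The density of an orbit}
Let $V=\sum_\beta v(\beta)$, with one term for each $\Gamma$-orbit in $Z$. By Corollary \ref{dominate}, and Lemma \ref{limit} with $X=Z$ and $\rho=1$, we have $0<V<\infty$.

\begin{theorem}[Mirzakhani]
\label{mirzthm}
For every multicurve $\alpha$,
\[
\#\{x\in\Gamma\alpha:\ell(x)\le L\}\sim\frac{v(\alpha)}{V}\,\mu\{\ell\le1\}\,L^d.
\]
\end{theorem}

\begin{proof}
Since $\mu_L^{\Gamma\alpha}\le\mu_L^Z$, every sequence $L\to\infty$ has a subsequence along which $\mu_L^{\Gamma\alpha}$ converges. The limit is $\Gamma$-invariant and at most $\mu$. By Theorem \ref{ergodic}, its density with respect to $\mu$ is a constant $\rho$.

Symmetry and additivity of $T_L$ give
\[
\boxed{T_L(Z,\Gamma\alpha)=\sum_\beta T_L(\Gamma\alpha,\Gamma\beta).}
\]
Divide by $L^d$ and pass to the limit along the subsequence. By Lemma \ref{limit}, the left side tends to $v(\alpha)$, and the term of index $\beta$ on the right tends to $\rho\,v(\beta)$. Since $T_L(\Gamma\alpha,\Gamma\beta)\le T_L(Z,\Gamma\beta)$, Corollary \ref{dominate} allows us to take the limit term by term. Thus $v(\alpha)=\rho V$.

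So $\rho$ does not depend on the subsequence, and $\mu_L^{\Gamma\alpha}\to(v(\alpha)/V)\mu$. Evaluate these measures on the compact set $\{\ell\le1\}$, which has positive measure and null boundary.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
On a punctured torus the orbits of multicurves are represented by the multiples $b\alpha$ of a single curve $\alpha$, and $T_L(Z,\Gamma b\alpha)=T_{L/b}(Z,\Gamma\alpha)$. So $v(b\alpha)=v(\alpha)/b^2$, and $v(\alpha)/V=6/\pi^2$ is the familiar density of primitive vectors in $\mathbb Z^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahsquare}
F.~Arana-Herrera, \emph{Counting square-tiled surfaces with prescribed real and imaginary foliations and connections to Mirzakhani's asymptotics for simple closed hyperbolic geodesics}, arXiv:1902.05626.

\bibitem{ahcomp}
F.~Arana-Herrera, \emph{Counting hyperbolic multi-geodesics with respect to the lengths of individual components}, arXiv:2002.10906.

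\bibitem{bonahon}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{dgzz}
V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich, \emph{Masur--Veech volumes, frequencies of simple closed geodesics and intersection numbers of moduli spaces of curves}, arXiv:2011.05306.

\bibitem{escount}
V.~Erlandsson and J.~Souto, \emph{Counting curves in hyperbolic surfaces}, Geom. Funct. Anal. \textbf{26} (2016), 729--777.

\bibitem{essimple}
V.~Erlandsson and J.~Souto, \emph{Mirzakhani's curve counting: from simple to all}, arXiv:1904.05091.

\bibitem{esbook}
V.~Erlandsson and J.~Souto, \emph{Mirzakhani's Curve Counting and Geodesic Currents}, Progress in Mathematics 345, Birkh\"auser, 2022.

\bibitem{escomp}
V.~Erlandsson and J.~Souto, \emph{On the distribution of the components of multicurves of given type}, arXiv:2403.18544.

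\bibitem{fm}
B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{fhs}
M.~Freedman, J.~Hass and P.~Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. \textbf{14} (1982), 385--391.

\bibitem{karamata}
J.~Karamata, \emph{\"Uber die Hardy--Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes}, Math. Z. \textbf{32} (1930), 319--320.

\bibitem{liu}
M.~Liu, \emph{Length statistics of random multicurves on closed hyperbolic surfaces}, arXiv:1912.11155.

\bibitem{masur}
H.~Masur, \emph{Ergodic actions of the mapping class group}, Proc. Amer. Math. Soc. \textbf{94} (1985), 455--459.

\bibitem{mirz}
M.~Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. (2) \textbf{168} (2008), 97--125.

\bibitem{mirzall}
M.~Mirzakhani, \emph{Counting mapping class group orbits on hyperbolic surfaces}, arXiv:1601.03342.

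\bibitem{ph}
R.~C.~Penner and J.~L.~Harer, \emph{Combinatorics of Train Tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem{rivinsimple}
I.~Rivin, \emph{A simpler proof of Mirzakhani's simple curve asymptotics}, Geom. Dedicata \textbf{114} (2005), 229--235.

\bibitem{rivin}
I.~Rivin, \emph{Geodesics with one self-intersection, and other stories}, Adv. Math. \textbf{231} (2012), 2391--2412; arXiv:0901.2543.

\end{thebibliography}

\end{document}
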